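\documentclass[12pt]{article}
\usepackage{fullpage,amsfonts,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\D}{\Delta}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\calc}{\mathcal{C}}

\title{Short counting proofs for list colouring graphs\\ with small clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a one-page proof of Molloy's theorem that triangle-free graphs of maximum degree $\D$ can be coloured from lists of size $(1+o(1))\frac{\D}{\ln\D}$. It uses induction, linearity of expectation and one elementary inequality. A variant shows that lists of size $2r\frac{\D\ln\ln\D}{\ln\D}$ suffice for $K_r$-free graphs when $\D\geq64$.
\end{abstract}

\section{Introduction}

We simplify the proofs of the two theorems of Molloy~\cite{mol}. Neither of our arguments needs the Local Lemma, entropy compression, a concentration inequality, or a final phase that completes a partial colouring.

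The main theorem concerns triangle-free graphs. Recall that the list chromatic number $\chi_\ell(G)$ is the least integer $q$ such that, whenever each vertex is given a list of $q$ colours, $G$ has a proper colouring from those lists. Johansson~\cite{j1} showed that $\chi_\ell(G)=O(\D/\ln\D)$ if $G$ is triangle-free with maximum degree $\D$, and Molloy reduced the leading constant to $1+o(1)$:

\begin{theorem}[Molloy]\label{mt}
Let $\epsilon>0$. If $\D$ is sufficiently large in terms of $\epsilon$, then $\chi_\ell(G)\leq(1+\epsilon)\D/\ln\D$ for all triangle-free graphs $G$ of maximum degree $\D$.
\end{theorem}

Our proof gives an explicit form of this bound. For every $\D\geq1$ and every $\theta>0$,
\begin{equation}\label{eexp}
\chi_\ell(G)\leq\left\lceil \D/\theta+2\sqrt{\D e^{\theta}}\,\right\rceil .
\end{equation}

For $K_r$-free graphs, Johansson~\cite{j2} proved a bound with an extra factor of $\ln\ln\D$. Molloy reproved it with the constant $200r$. We obtain:

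\begin{theorem}\label{mt2}
If $r\geq4$ and $\D\geq64$, then $\chi_\ell(G)\leq 2r\frac{\D\ln\ln\D}{\ln\D}$ for all $K_r$-free graphs $G$ of maximum degree $\D$.
\end{theorem}

For $3\leq\D<64$, Molloy's bound exceeds the greedy bound $\D+1$, so the restriction on $\D$ loses nothing. The interest of Theorem~\ref{mt2} lies in its proof. Davies, Kang, Pirot and Sereni~\cite{dkps} have an asymptotically smaller constant, and a recent preprint~\cite{oai} removes the factor $\ln\ln\D$ for fixed $r$.

Molloy used entropy compression to find a good partial colouring, which he then completed. Bernshteyn~\cite{ber} replaced entropy compression by the Lopsided Local Lemma. Later, Hurley and Pirot~\cite{hp1,hp2} and, independently, Bernshteyn, Brazelton, Cao and Kang~\cite{bbck} applied the counting method of Rosenfeld~\cite{ros}. The simplest earlier proofs of Theorem~\ref{mt} that we know are that of Hurley and Pirot, and Martinsson's version of it~\cite{mar}, which is written for ordinary colouring. They show inductively that adding a vertex $v$ multiplies the number of colourings by a large factor. Equivalently, a random colouring of $G-v$ leaves many colours for $v$ on average. We keep their induction.

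The difficulty in the induction step is that some neighbours of $v$ may have very few available colours, and for these the usual coupon collector estimate fails. The earlier proofs therefore choose a cutoff, bound the number of neighbours below it, condition on the colours of those neighbours, and delete these colours from the list of $v$. They then apply convexity to the remaining colours. The result is a nonlinear function of a random quantity, and is handled by Jensen's inequality in~\cite{hp1} and by Markov's inequality in~\cite{mar}.

We remove all of these steps. We bound the probability that a colour is available at $v$ by an expression that is \emph{additive} over the neighbours of $v$ and is valid for lists of every size. A neighbour with $k$ available colours then costs $v$ at most $1/\theta+1/k$ colours, and the expectation of $1/k$ is bounded directly by the induction hypothesis. For $K_r$-free graphs we obtain the same cost from a deterministic recolouring of a single colour class.

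\section{Preliminary tools}\label{spre}

Our first lemma replaces the coupon collector lemmas of~\cite{mol,hp2}. It rests on the familiar estimate $e^p(1-p)\geq1-p^2$.

\begin{lemma}\label{lprod}
For all $\theta>0$ and $p_1,\dots,p_m\in[0,1]$,
\[e^{\theta}\prod_i(1-p_i)\ \geq\ 1-\sum_i\left(\frac{p_i}{\theta}+p_i^2\right).\]
\end{lemma}

\begin{proof}
If $\sum p_i>\theta$ then the right side is negative. Otherwise $e^\theta\geq\prod e^{p_i}\geq\prod(1+p_i)$, and so the left side is at least $\prod(1-p_i^2)\geq1-\sum p_i^2$.
\end{proof}

From now on, $G$ is a finite graph in which each vertex $v$ has a finite list $\calc_v$, and $N_v$ is the set of neighbours of $v$. A \emph{colouring} of an induced subgraph $H$ is a proper colouring of all of $H$ from these lists. Let $Z(H)$ be the number of colourings of $H$; the graph with no vertices has one. Given a colouring $\sigma$ of $H$ and any vertex $u$ of $G$, coloured or not, define
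\[L_u=L_u(\sigma)=\{c\in\calc_u:\ \sigma\mbox{ gives $c$ to no neighbour of }u\}.\]
If $u$ is coloured then $\sigma(u)\in L_u$, and so $L_u\neq\emptyset$.

\begin{lemma}\label{lcount}
Suppose that $Z(G-v)>0$, and take a uniformly random colouring of $G-v$. Then:
\begin{enumerate}
\item[(a)] $\ex(|L_v|)=Z(G)/Z(G-v)$;
\item[(b)] $\ex(1/|L_u|)\leq Z(G-v-u)/Z(G-v)$ for every vertex $u\neq v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each colouring of $G-v$ extends to $v$ in exactly $|L_v|$ ways.

(b) Group the colourings of $G-v$ by their restriction to $G-v-u$. The set $L_u$ is the same throughout a group, and the group has $|L_u|$ members. So $1/|L_u|$ sums to $1$ over each group, and there are at most $Z(G-v-u)$ groups.
\end{proof}

\noindent{\bf Remark} Part (a) is from Hurley and Pirot~\cite{hp1}. They use the grouping in part (b) to bound the probability that $|L_u|$ falls below their cutoff.

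\section{Triangle-free graphs}\label{stf}

\subsection{The induction}

\begin{lemma}\label{ltf}
Let $\theta,L>0$. Suppose that $G$ is triangle-free with maximum degree at most $\D$, and that every list has size at least
\[q:=\frac{\D}{\theta}+\frac{\D}{L}+e^{\theta}L.\]
Then $Z(G)>0$, and $Z(G)\geq L\cdot Z(G-v)$ for every vertex $v$.
\end{lemma}

\begin{proof}
We use induction on the number of vertices, the case of no vertices being trivial. Fix $v$. By induction $Z(G-v)>0$, so we can take a uniformly random colouring $\sigma$ of $G-v$. By Lemma~\ref{lcount}(a), it is enough to show that $\ex(|L_v|)\geq L$. By Lemma~\ref{lcount}(b) and the induction hypothesis for $G-v$,
\begin{equation}\label{erec}
\ex(1/|L_u|)\leq 1/L\qquad\mbox{for all }u\in N_v.
\end{equation}

Let $\sigma_0$ be the restriction of $\sigma$ to the vertices outside $N_v$. Since $N_v$ contains no edges, $\sigma_0$ determines $L_u$ for each $u\in N_v$, and the colourings of $G-v$ that extend $\sigma_0$ are obtained by choosing any one colour from each of these sets. So given $\sigma_0$, these choices are independent and uniform. Applying Lemma~\ref{lprod} to each colour,
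\begin{align*}
e^{\theta}\,\ex\bigl(|L_v|\bigm|\sigma_0\bigr)
&=\sum_{c\in\calc_v}e^{\theta}\prod_{u\in N_v:\,c\in L_u}\left(1-\frac1{|L_u|}\right)\\
&\geq\sum_{c\in\calc_v}\Biggl(1-\sum_{u\in N_v:\,c\in L_u}\left(\frac{1}{\theta|L_u|}+\frac1{|L_u|^2}\right)\Biggr)\\
&\geq q-\sum_{u\in N_v}\left(\frac1\theta+\frac1{|L_u|}\right),
\end{align*}
where the last step holds because each $u$ is counted for at most $|L_u|$ colours. Taking expectations and using~(\ref{erec}) gives $e^{\theta}\ex(|L_v|)\geq q-\D/\theta-\D/L=e^{\theta}L$.
\end{proof}

\subsection{Proof of Theorem~\ref{mt}}

Apply Lemma~\ref{ltf} with $L=\ln^2\D$ and $\theta=\ln\D-4\ln\ln\D$, which is positive for large $\D$. Then $e^\theta L=\D/\ln^2\D$, and so
\[\chi_\ell(G)\leq\left\lceil\frac{\D}{\ln\D-4\ln\ln\D}+\frac{2\D}{\ln^2\D}\right\rceil\leq(1+\epsilon)\frac{\D}{\ln\D}\]
once $\D$ is large in terms of $\epsilon$.\qed

\medskip
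\noindent{\bf Remarks}\\
(1) Taking $L=\sqrt{\D e^{-\theta}}$ in Lemma~\ref{ltf} gives~(\ref{eexp}).\\
(2) Like the proofs in~\cite{hp1,mar}, and unlike Molloy's, this proof does not supply an efficient colouring algorithm.

\section{$K_r$-free graphs}\label{skr}

The proof of Theorem~\ref{mt} is complete, and we turn to Theorem~\ref{mt2}. When $N_v$ contains edges, the product formula above is no longer available. Instead we vary one colour class within $N_v$. Molloy~\cite{mol} also does this, by moving vertices between that class and the uncoloured vertices. We have no uncoloured neighbours, so a vertex that leaves the class takes its least other available colour.

\subsection{A bound on independent sets}

For a graph $F$ and $\theta>0$, define
\[S_\theta(F)=\sum_{I}\left(1-\frac{|I|}{\theta}\right),\]
where $I$ ranges over the independent sets of $F$, including $\emptyset$. The next lemma takes the place of Lemma~\ref{lprod}. It is a variant of a lemma of Shearer~\cite{she}, which is also used in~\cite{mol}. We need the Erd\H{o}s--Szekeres bound~\cite{es}: a graph with at least $\binom{a+b}{a}$ vertices has a clique of size $a+1$ or an independent set of size $b+1$.

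\begin{lemma}\label{lsh}
Let $r\geq4$, $x\geq3$ and $\theta=\frac{x}{(r-2)\log_2(x+1)}$. If $F$ is $K_{r-1}$-free then $S_\theta(F)\leq2^x$.
\end{lemma}

\begin{proof}
Let $F$ have $n$ vertices and independence number $m$. Then $n+1\leq\binom{m+r-2}{r-2}\leq(m+1)^{r-2}$. Every term of $S_\theta(F)$ is at most $1$, and only sets of size less than $\theta$ give positive terms. So the positive terms total at most
\[(n+1)^{\theta}\leq M:=2^{x\log_2(m+1)/\log_2(x+1)}.\]
If $m\leq x$ then $M\leq2^x$, as required. If $m>x$ then $M\leq2^m$, because $\log_2(y+1)/y$ is decreasing. In this case $\theta\leq x/4<m/4$, so the subsets of one maximum independent set contribute $2^m(1-\frac{m}{2\theta})\leq-2^m$. The remaining sets contribute at most $M$, and hence $S_\theta(F)\leq0$.
\end{proof}

\subsection{The induction}

\begin{lemma}\label{lkr}
Let $\theta,t,L>0$. Suppose that $G$ has maximum degree at most $\D$, that $S_\theta(F)\leq t$ for every induced subgraph $F$ of a neighbourhood, and that every list has size at least
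\[q:=\frac{\D}{\theta}+\frac{\D}{L}+tL.\]
Then $Z(G)>0$, and $Z(G)\geq L\cdot Z(G-v)$ for every vertex $v$.
\end{lemma}

\begin{proof}
The hypotheses pass to induced subgraphs, so we begin as in Lemma~\ref{ltf}. A uniformly random colouring $\sigma$ of $G-v$ satisfies~(\ref{erec}), and we must show that $\ex(|L_v|)\geq L$.

Order the colours, and fix $c\in\calc_v$. Let $I_c=I_c(\sigma)$ be the set of neighbours of $v$ with colour $c$. Call $u$ \emph{frozen} if $|L_u|=1$, and let $\Omega_c$ be the set of colourings of $G-v$ in which no vertex of $I_c$ is frozen. Given $\sigma\in\Omega_c$, recolour each $u\in I_c$ with the least colour of $L_u\setminus\{c\}$. Since $I_c$ is independent, this produces a colouring $\tau$, and $L_u$ is unchanged for each $u\in I_c$. Note that $c\in L_v(\tau)$.

Now fix any colouring $\tau$ of $G-v$ with $c\in L_v(\tau)$, and let $F$ be the graph induced by
\[\bigl\{u\in N_v:\ c\in L_u(\tau)\mbox{ and }\tau(u)=\min(L_u(\tau)\setminus\{c\})\bigr\}.\]
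If $\sigma$ produces $\tau$, then $I_c(\sigma)$ is an independent set of $F$, and this set determines $\sigma$. Conversely, take an independent set $I$ of $F$ and modify $\tau$ by giving $I$ the colour $c$. The result is a colouring $\sigma$ with $I_c(\sigma)=I$. Each $u\in I$ keeps its set $L_u$, which contains the two colours $c$ and $\tau(u)$. So $\sigma$ lies in $\Omega_c$ and produces $\tau$.

Thus $1-|I_c(\sigma)|/\theta$ sums to $S_\theta(F)\leq t$ over the colourings $\sigma$ that produce $\tau$. Summing over $\tau$ and dividing by $Z(G-v)$ gives the first inequality in
\begin{equation}\label{eone}
t\,\pr(c\in L_v)\ \geq\ \ex\left(\mathbf{1}_{\Omega_c}\cdot\left(1-\frac{|I_c|}{\theta}\right)\right)\ \geq\ \ex\Biggl(1-\sum_{u\in I_c}\left(\frac1\theta+\frac1{|L_u|}\right)\Biggr).
\end{equation}
The second holds because the last bracket is negative whenever $I_c$ contains a frozen vertex. The sets $I_c$ are disjoint subsets of $N_v$. So summing~(\ref{eone}) over $c\in\calc_v$ and using~(\ref{erec}) gives $t\,\ex(|L_v|)\geq q-\D/\theta-\D/L=tL$.
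\end{proof}

\subsection{Proof of Theorem~\ref{mt2}}

Set $x=\frac12\log_2\D\geq3$ and take $\theta$ as in Lemma~\ref{lsh}. Every neighbourhood is $K_{r-1}$-free, so Lemma~\ref{lkr} applies with $t=2^x=\D^{1/2}$ and $L=\D^{1/4}$. Since $x+1\leq\frac43x\leq\ln\D$, it gives
\[\chi_\ell(G)\leq\frac{\D}{\theta}+2\D^{3/4}+1\leq2(r-2)\frac{\D\ln\ln\D}{\ln\D}+2\D^{3/4}+1.\]
Finally, $\ln\D\leq\frac4e\D^{1/4}$, and so $2\D^{3/4}+1\leq e\D^{3/4}\leq\frac{4\D}{\ln\D}\leq\frac{4\D\ln\ln\D}{\ln\D}$.\qed

\section{Local occupancy}

Linear inequalities like those in Lemmas~\ref{lprod} and~\ref{lsh} are central to the occupancy method for independent sets~\cite{djpr,dkps}. For $\beta,\gamma,\lambda>0$, a graph has \emph{local $(\beta,\gamma)$-occupancy at fugacity $\lambda$}~\cite{dkps} if every induced subgraph $F$ of a neighbourhood, including the one with no vertices, satisfies
\[\sum_I\lambda^{|I|}(1-\gamma|I|)\leq t:=\frac{\beta\lambda}{1+\lambda},\]
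where $I$ ranges over the independent sets of $F$. The hypothesis of Lemma~\ref{lkr} is the case $\lambda=1$. In~\cite{dkps}, colourings (including correspondence colourings) are derived from a stronger form of this condition by the Local Lemma. For list colouring, the condition as stated is enough.

\begin{proposition}
If $G$ has maximum degree $\D\geq1$ and local $(\beta,\gamma)$-occupancy at some fugacity $\lambda$, then $\chi_\ell(G)\leq\lceil\gamma\D+2\sqrt{\beta\D}\,\rceil$.
\end{proposition}

\begin{proof}
Set $\theta=1/\gamma$ and $K=1+1/\lambda$. We make two changes to the proof of Lemma~\ref{lkr}: call $u$ frozen if $|L_u|<K$, and recolour each $u\in I_c$ independently and uniformly from $L_u\setminus\{c\}$.

The colourings in $\Omega_c$ that can produce a given $\tau$ now correspond to the independent subsets $I$ of $U=\{u\in N_v: c\in L_u(\tau),\ |L_u(\tau)|\geq K\}$. Each does so with probability $\prod_{u\in I}x_u$, where $x_u=1/(|L_u(\tau)|-1)\leq\lambda$. The polynomial $\sum_I(1-\gamma|I|)\prod_{u\in I}x_u$ is multilinear and is at most $t$ at the corners of $[0,\lambda]^U$, so it is at most $t$ on the whole box. Summing over $\tau$ gives~(\ref{eone}) with $K/|L_u|$ in place of $1/|L_u|$. Hence the induction goes through with $q=\gamma\D+K\D/L+tL$. Since $Kt=\beta$, taking $L=\sqrt{K\D/t}$ gives the stated bound.
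\end{proof}

\begin{thebibliography}{99}

\bibitem{ber} A.~Bernshteyn, The Johansson--Molloy theorem for DP-coloring. \emph{Random Structures Algorithms} 54 (2019), 653--664.

\bibitem{bbck} A.~Bernshteyn, T.~Brazelton, R.~Cao and A.~Kang, Counting colorings of triangle-free graphs. arXiv:2109.13376.

\bibitem{djpr} E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts, On the average size of independent sets in triangle-free graphs. \emph{Proc. Amer. Math. Soc.} 146 (2018), 111--124.

\bibitem{dkps} E.~Davies, R.~J.~Kang, F.~Pirot and J.-S.~Sereni, Graph structure via local occupancy. arXiv:2003.14361 (revised version).

\bibitem{es} P.~Erd\H{o}s and G.~Szekeres, A combinatorial problem in geometry. \emph{Compositio Math.} 2 (1935), 463--470.

\bibitem{hp1} E.~Hurley and F.~Pirot, Colouring locally sparse graphs with the first moment method. arXiv:2109.15215.

\bibitem{hp2} E.~Hurley and F.~Pirot, Uniformly random colourings of sparse graphs. arXiv:2303.15367.

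\bibitem{j1} A.~Johansson, Asymptotic choice number for triangle free graphs. Manuscript, 1996.

\bibitem{j2} A.~Johansson, The choice number of sparse graphs. Manuscript, 1996.

\bibitem{mar} A.~Martinsson, A simplified proof of the Johansson--Molloy Theorem using the Rosenfeld counting method. arXiv:2111.06214.

\bibitem{mol} M.~Molloy, The list chromatic number of graphs with small clique number. \emph{J. Combin. Theory Ser. B} 134 (2019), 264--284.

\bibitem{oai} OpenAI, Correspondence coloring graphs with a forbidden clique. Preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem{ros} M.~Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree. \emph{Electron. J. Combin.} 27(3) (2020).

\bibitem{she} J.~B.~Shearer, On the independence number of sparse graphs. \emph{Random Structures Algorithms} 7 (1995), 269--271.

\end{thebibliography}

\end{document}
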